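\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{\Large\bf PICARD GROUPS OF QUANTUM FLAG MANIFOLDS AND CHERN NUMBERS OF ARBITRARY LINE BUNDLES}
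\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every noncommutative line bundle over a quantum flag manifold, and in particular over the standard Podle\'s sphere, is a twisted Hopf line bundle whose winding numbers are its Chern numbers. No equivariance is assumed. This determines the Picard group for every simple Lie type, every Levi subgroup and every $q$ that is not a root of unity. The corresponding rigidity fails in rank two.
\end{abstract}

\section*{Introduction}

Hajac \cite{H} proved that the Hopf line bundle of winding number $\mu$ over the standard Podle\'s sphere has left Chern number $\mu$ and right Chern number $-\mu$. Here we drop the assumption that the line bundle comes from the Hopf fibration, and we replace the sphere by an arbitrary quantum flag manifold. A line bundle will be any bimodule over the coordinate ring $B$ that is finitely generated projective of rank one both on the left and on the right. We show that it is always a Hopf line bundle, with the right action twisted by a torus element and a symmetry of the Dynkin diagram. Its left Chern numbers are the winding numbers, and they determine it up to this twist. The Picard group is therefore $(\Lambda\times T)\rtimes\Gamma$, where $\Lambda$ is the lattice of winding numbers, $T$ is the adjoint torus and $\Gamma$ is the group of diagram symmetries. For the sphere it is $\Z\times\C^\times$.

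Section 1 recalls quantum flag manifolds, their Chern numbers, and the results of Joseph and of Goodearl and Yakimov that we use. In Section 2 we place $B$ in a simple quantum torus and describe its valuations, normal elements and invertible ideals. Section 3 contains the theorem. A line bundle defines an automorphism of the division ring of $B$, and the main point is that, up to a diagram symmetry, this automorphism fixes every valuation. We end with a local formula for the Chern number on the sphere and a counterexample in rank two.

The computation of \cite{H} was extended to all Podle\'s spheres in \cite{HMS} and to quantum projective spaces in \cite{DL}. The $C^*$-algebraic $K$-theory of quantum flag manifolds was determined in \cite{NT}. The line bundles in these index computations are homogeneous by construction. {\em Equivariant} line bundles are classified by Takeuchi's equivalence (see \cite{DK}), and equivariant Picard groups of Podle\'s spheres were computed in \cite{DC}. Without equivariance, Picard groups have been found for the first Weyl algebra \cite{St}, the quantum two-torus \cite{BRT} and certain higher quantum tori \cite{Ti}. Our way of playing an automorphism against its inverse inside a quantum torus is modelled on Yakimov's rigidity theorem \cite{Y2}. Valuations on quantum division rings were studied in \cite{Ar}, and the passage from bimodules over an order to automorphisms of its quotient ring goes back to \cite{Fr}.

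Throughout, $q\in\C^\times$ is not a root of unity, and $\C$ acts centrally on bimodules. We write $f\sim f'$ if $f\in\C^\times f'$, and $\Ad(f)$ for conjugation by $f$. Our conventions for quantum groups are those of \cite{Ja,Y1}.

\section{Preliminaries}

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\omega_i$, root lattice $Q$, set of dominant weights $X^+$ and longest Weyl group element $w_0$. Write $\lambda=\sum\lambda_i\omega_i$, and let $\hgt$ be the height on $Q$. Put $d_i=(\alpha_i,\alpha_i)/2$, normalised to be $1$ for short roots. The algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$, with $\Delta E_i=E_i\ot1+K_i\ot E_i$. For $\lambda\in X^+$ fix a highest weight vector $v_\lambda$ of the simple module $V(\lambda)$, and a lowest weight vector $v_{-\lambda}$ of $V(-w_0\lambda)$.

The matrix coefficients $c_{\xi,v}$ of these modules span a noetherian domain $A=\mathcal O_q(G)$. If $v$ has weight $|v|$ and $\xi$ is supported on the weight space of weight $|\xi|$, we say that $c=c_{\xi,v}$ has {\em degree} $|v|$ and {\em weight} $|c|=|\xi|$. The braiding has the form
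\[
v\ot v'\longmapsto q^{-(|v|,|v'|)}\sum_{\gamma\geq0}\Theta_\gamma(v'\ot v),
\qquad \Theta_0=1,\quad\Theta_\gamma\in U^-_{-\gamma}\ot U^+_\gamma
\]
(see \cite[Chapter 7]{Ja}). Hence, if $\Theta_\gamma(v'\ot v)=0$ for all $\gamma>0$, then
\begin{equation}\label{comm}
q^{-(|v|,|v'|)}c_{\xi',v'}c_{\xi,v}
=q^{-(|\xi|,|\xi'|)}c_{\xi,v}c_{\xi',v'}+\sum c_{\psi,v}c_{\psi',v'},
\end{equation}
where each term of the sum has $|\psi|=|\xi|-\gamma$ and $|\psi'|=|\xi'|+\gamma$ for some $\gamma>0$.

Let $A^\pm_\lambda$ be the space of all $c_{\xi,v_{\pm\lambda}}$, and put $A^\pm=\bigoplus_\lambda A_\lambda^\pm$. Both $A^+$ and $A^-$ are isomorphic to $\bigoplus V(\lambda)^*$ with the Cartan product. Let $p^\pm_\lambda\in A^\pm_\lambda$ be a non-zero element of weight $\pm w_0\lambda$. By (\ref{comm}), it commutes up to a scalar with every element of a given degree and weight, and $A_\lambda^+A_\mu^-=A_\mu^-A_\lambda^+$.

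\begin{definition}
Fix a non-empty set $J\subseteq\{1,\dots,r\}$ and put $\Lambda=\bigoplus_{i\in J}\Z\omega_i$. For $\lambda\in\Lambda$, let $P_\lambda$ be the span of the $c_{\xi,v}$ such that $|v|=\lambda$ and $E_jv=F_jv=0$ for all $j\notin J$. The algebra $B=P_0$ is the coordinate ring of a {\em quantum flag manifold}. The $B$-bimodule $P_\lambda$ is the {\em Hopf line bundle with winding numbers} $\lambda_i$, $i\in J$.
\end{definition}

Put $\Lambda^+=\Lambda\cap X^+$. We have
\begin{equation}\label{union}
P_\lambda=\bigcup_{\mu,\ \lambda+\mu\in\Lambda^+}A^+_{\lambda+\mu}A^-_\mu ,
\end{equation}
by the argument of \cite[9.2.2]{Jo}. Namely, $v_{\lambda+\mu}\ot v_{-\mu}$ generates $V(\lambda+\mu)\ot V(\mu)^*$. Evaluation at this vector thus embeds $\Hom_U(V(\lambda+\mu)\ot V(\mu)^*,V)$ in the space of vectors $v\in V$ allowed in the definition. Both spaces have their classical dimensions, and these agree when the $\mu_i$, $i\in J$, are large \cite{PRV}. Since $1\in A_\mu^+A_\mu^-$, the union is directed and $P_\lambda P_{\lambda'}=P_{\lambda+\lambda'}$. It also follows that $B$ is generated by the finite-dimensional spaces $A^+_{\omega_i}A^-_{\omega_i}$, $i\in J$.

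The torus $T=\Hom(Q,\C^\times)$ acts on $B$ according to the weights. The group $\Gamma$ of Dynkin diagram automorphisms preserving $J$ acts on $B$ as well. For a bimodule $M$ and $\theta\in T\rtimes\Gamma$, let $M_\theta$ be $M$ with the right action $m\cdot b=m\theta(b)$. If $\theta$ lies over $\pi\in\Gamma$, it extends to an automorphism of $A$ taking $P_\lambda$ to $P_{\pi\lambda}$. Hence $(\lambda,\theta)\mapsto(P_\lambda)_\theta$ is a homomorphism
\begin{equation}\label{hom}
(\Lambda\times T)\rtimes\Gamma\longrightarrow\Pic(B)
\end{equation}
to the group of isomorphism classes of invertible bimodules.

For $\mathfrak g=\mathfrak{sl}_2$, order a weight basis of $V(\omega_1)$ by increasing weight. The matrix coefficients $a,b,c,d$ then satisfy the relations used in \cite{H}:
\begin{gather*}
ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\\
ad-q^{-1}bc=da-qbc=1 .
\end{gather*}
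In this case $B$ is the standard Podle\'s sphere and $P_{\omega_1}=Bb+Bd$. The elements $x=ab$, $y=cd$, $\zeta=-q^{-1}bc$ generate $B$, with the defining relations
\begin{equation}\label{sphere}
x\zeta=q^{-2}\zeta x,\quad y\zeta=q^2\zeta y,\quad
xy=-q^{-1}\zeta(1-\zeta),\quad yx=-q\zeta(1-q^2\zeta).
\end{equation}
The trace $\tau^1$ of \cite{MNW} vanishes on $1$ and on elements of non-zero weight, and $\tau^1(\zeta^k)=(1-q^{2k})^{-1}$ for $k>0$. By \cite[Theorem 2.1]{H}, its pairing with the left module $P_{\mu\omega_1}$ is $\mu$.

For general $\mathfrak g$ and $i\in J$, restriction to the $i$-th copy of $U_{q^{d_i}}(\mathfrak{sl}_2)$ maps $B$ to the sphere with parameter $q^{d_i}$. Let $\tau_i$ be the pullback of $\tau^1$.

\begin{definition}
A {\em line bundle} is a $B$-bimodule $M$ that is finitely generated projective of rank one both as a left and as a right module. If these modules are $B^ke$ and $fB^l$ for idempotent matrices $e,f$, then the {\em left} and {\em right Chern numbers} of $M$ are $\tau_i(\Tr e)$ and $\tau_i(\Tr f)$, $i\in J$.
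\end{definition}

Write $1=\sum a_kb_k$ with $a_k\in P_{-\lambda}$ and $b_k\in P_\lambda$. The idempotent $(b_ka_l)$ represents both the left module $P_\lambda$ and the right module $P_{-\lambda}$. It restricts to an idempotent of the same kind over the sphere. Hajac's theorem therefore gives:
\begin{equation}\label{hajac}
\text{$P_\lambda$ has left Chern numbers $\lambda_i$ and right Chern numbers $-\lambda_i$.}
\end{equation}

We next recall some ring theory. A {\em CGL extension} is an iterated Ore extension
\[
\C[x_1][x_2;h_2,\delta_2]\cdots[x_s;h_s,\delta_s]
\]
with an action of a torus, subject to three conditions. The $x_k$ are eigenvectors, the $\delta_k$ are locally nilpotent, and each $h_k$ is an element of the torus whose eigenvalue on $x_k$ is not a root of unity. Let $R_k$ be the subalgebra generated by $x_1,\dots,x_k$. By a {\em prime} of $R_k$ we mean a normal torus eigenvector generating a completely prime ideal, taken up to a scalar. Let $R_k^\circ$ be the localisation of $R_k$ at all its primes. We use the following results of \cite{LLR} and \cite[Sections 2, 4 and 5]{GY1}.
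\begin{itemize}
\item[(C1)] If $\delta_k=0$, the primes of $R_k$ are those of $R_{k-1}$ together with $y_k=x_k$. Otherwise they are obtained from those of $R_{k-1}$ by replacing one of them, $y$, by an element $y_k=yx_k-c$ with $c\in R_{k-1}$.
\item[(C2)] The elements $y_1^{\pm1},\dots,y_k^{\pm1}$ generate a quantum torus $\cT_k$ with $R_k\subseteq\cT_k\subseteq\Fr R_k$. After a unimodular change of basis, its commutation scalars are the eigenvalues of $h_i$ on $x_j$, $j<i\leq k$.
\item[(C3)] The automorphisms of $R_k$ that rescale every $x_j$, called {\em diagonal}, form a torus. It is parametrised by the eigenvalues on the $x_j$ with $\delta_j=0$. Diagonal automorphisms rescale the $y_j$, and conjugation by a non-zero normal element is diagonal.
\item[(C4)] Every non-zero ideal of $R_k$ contains a non-zero normal element. Every normal torus eigenvector is a scalar times a product of primes.
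\end{itemize}

For a Weyl group element $w$, let $I_w^\pm$ be the span of the $c_{\xi,v_{\pm\lambda}}$, $\lambda\in X^+$, such that $\xi$ vanishes on the $U^\pm$-submodule generated by the extremal vector of weight $\pm w\lambda$. This is an ideal of $A^\pm$. The elements $c^\pm_{w,\lambda}\in A_\lambda^\pm$ of weight $\pm w\lambda$ are normal modulo it. Let $S^\pm_w$ be the degree zero part of the localisation of $A^\pm/I_w^\pm$ at these elements.

\begin{theorem}[{\cite[Chapter 10]{Jo}, \cite{Y1}, \cite[Sections 3--5]{GY2}}]\label{known}
We have $A=A^+A^-$, and $I_{w,w'}=I_w^+A^-+A^+I_{w'}^-$ is a completely prime ideal of $A$ for all $w,w'$. Multiplication identifies $S_w^+\ot S_w^-$ with a subalgebra $R$ of $\Fr(A/I_{w,w})$.

Let $w=s_{i_1}\cdots s_{i_\ell}$ be reduced and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Then $R$ is a CGL extension for $T$, with generators $x_1,\dots,x_{2\ell}$ of weights $\beta_\ell,\dots,\beta_1,-\beta_1,\dots,-\beta_\ell$, and with $h_k=q^{-(|x_k|,\,\cdot\,)}$. The first $\ell$ and the last $\ell$ generators give CGL presentations of $S_w^+$ and $S_w^-$. The number of primes of $R$ is the number of distinct indices among $i_1,\dots,i_\ell$.
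\end{theorem}

\section{Valuations and ideals of quantum flag manifolds}

Let $\Phi_J$ be the set of positive roots whose support meets $J$, and let $J^*$ be the image of $J$ under $-w_0$. From now on $w$ is the shortest element of the coset $w_0\langle s_j:j\notin J\rangle$. Let $R$ be the algebra of Theorem~\ref{known}, and write $S^\pm=S^\pm_w$, $\cT=\cT_{2\ell}$ and $\F=\Fr R$. The roots $\beta_k$ form the set $\Phi_{J^*}$, which spans $Q$. So $R$ has $r$ primes, and by (C1) and (C3) {\em the group of diagonal automorphisms of $R$ is $T$}. Put $z=\prod_{i\in J}p^+_{\omega_i}p^-_{\omega_i}\in B$.

\begin{lem}\label{torus}
The algebra $B$ embeds in $\F$, with $z^{-1}\in R$ and $B[z^{-1}]=R[z]\subseteq R^\circ\subseteq\cT$. The torus $\cT$ is simple and $\F$ has centre $\C$. The exponents of the monomials of $\cT$ that lie in $B$ generate the group $\Z^{2\ell}$.
\end{lem}

\begin{proof}
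For $\lambda\in\Lambda^+$ we have $w\lambda=w_0\lambda$. So $A_\lambda^\pm\cap I_w^\pm=0$ and $c^\pm_{w,\lambda}\sim p_\lambda^\pm$. By Theorem~\ref{known} and (\ref{union}), the algebra $\bigoplus P_\lambda$ embeds in $A/I_{w,w}$. Put $S^\pm(\lambda)=A_\lambda^\pm(p_\lambda^\pm)^{-1}$ for $\lambda\in\Lambda^+$. By Weyl's formula, the union of these spaces has the character $\prod_k(1-e^{\pm\beta_k})^{-1}$, so it is all of $S^\pm$. Moreover,
\begin{equation}\label{SS}
1\in A_\lambda^+A_\lambda^-=S^+(\lambda)S^-(\lambda)\,p_\lambda^+p_\lambda^- .
\end{equation}
This gives $z^{-1}\in R$ and $B[z^{-1}]=R[z]$.

Let $q^\Omega$ be the commutation form in (C2), and let $e_i^\pm$ be the basis vector corresponding to the generator of weight $\pm\beta_i$. Then
\[
\Omega(e_i^\pm,e_j^\pm)=\pm\,\mathrm{sgn}(i-j)(\beta_i,\beta_j),\qquad
\Omega(e_i^-,e_j^+)=(\beta_i,\beta_j).
\]
The vectors $e_i^++e_i^-$ span an isotropic subspace, and their pairing with the $e_j^+$ is triangular with non-zero diagonal. Thus $\Omega$ is non-degenerate, so $\cT$ is simple and $\F$ has centre $\C$.

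A non-zero normal element of $R$ is normal in $\cT$ by (C3). It is therefore a unit of $\cT$, that is, a monomial, and by (C4) it is a product of primes. This applies to $z^{-1}$, whence $R[z]\subseteq R^\circ$. Finally, the monomials $z$ and $y_kz^j$ lie in $B$ for large $j$.
\end{proof}

Our valuations take values in totally ordered abelian groups and vanish on $\C^\times$. In particular they are invariant under inner automorphisms. The {\em support} of $f=\sum f_ey^e\in\cT$ is the set of $e\in\Z^{2\ell}$ with $f_e\neq0$.

\begin{lem}\label{mon}
Every valuation $\nu$ on $\F$ satisfies $\nu(\sum f_ey^e)=\min\{\nu(y^e):f_e\neq0\}$.
\end{lem}

\begin{proof}
Since $\Omega$ is non-degenerate, the group of monomials acts on distinct $y^e$ by distinct characters. So each term of $f$ is a linear combination of conjugates of $f$, and its value is at least $\nu(f)$. The reverse inequality holds for any valuation.
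\end{proof}

Thus real valuations on $\F$ are the same thing as linear functionals on $\Z^{2\ell}$, and they form the space $\mathbb R^{2\ell}$. For $0\neq f\in\cT$ the function $\nu\mapsto\nu(f)$ is concave. Note also that any valuation whose value group has rank $2\ell$ is injective on $\Z^{2\ell}$. The class of an element in the graded ring of a valuation will be called its {\em symbol}.

\begin{lem}\label{graded}
There is an integer-valued valuation $\nu_0$ on $\F$ for which $\gr B=C^+\ot C^-$, where $C^\pm$ are subalgebras with the following properties.
\begin{enumerate}
\item[(a)] $C^\pm$ is a CGL extension with one generator of weight $\mp\beta$ for each $\beta\in\Phi_J$, and $\nu_0$ takes the value $\hgt\beta$ on this generator. Weight vectors of $C^+$ commute with those of $C^-$ up to scalars.
\item[(b)] Every weight-preserving automorphism of $C^\pm$ is diagonal.
\end{enumerate}
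\end{lem}

\begin{proof}
Filter $R$ by placing the product of weight spaces $S^+_\alpha S^-_{-\beta}$ at level $\hgt\alpha+\hgt\beta$. By (\ref{comm}), weight vectors of $S^+$ and $S^-$ commute up to a scalar modulo lower levels. So the graded ring is a twisted tensor product of $S^+$ and $S^-$, which is a domain. Let $\nu_0$ be minus the level, extended to $\F$.

The top level of $S^\pm(\lambda)$ is spanned by $\Delta^\pm_\lambda=c^\pm_{1,\lambda}(p^\pm_\lambda)^{-1}$. The counit shows that $c^+_{1,\lambda}c^-_{1,\lambda}$ occurs in the expansion of $1$ in (\ref{SS}). Hence the symbol of $(p^+_\lambda p^-_\lambda)^{-1}$ is a multiple of $\Delta^+_\lambda\Delta^-_\lambda$. Now (\ref{union}) and (\ref{SS}) give $\gr B=C^+\ot C^-$, where
\[
C^\pm=\bigcup_{\lambda\in\Lambda^+}S^\pm(\lambda)(\Delta_\lambda^\pm)^{-1}
\cong\bigcup_{\lambda\in\Lambda^+}A_\lambda^\pm(c^\pm_{1,\lambda})^{-1}.
\]
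The isomorphism $A^+\cong A^-$ coming from the Cartan product identifies $A^\pm_\lambda$ with $A^\mp_{-w_0\lambda}$, and $c^\pm_{1,\lambda}$ with a multiple of $p^\mp_{-w_0\lambda}$. So $C^\pm$ is the algebra $S^\mp$ attached to $J^*$ in place of $J$. This proves (a).

For (b), write $x_k$, $h_k$, $\delta_k$, $C_k$ for the data of this CGL extension. Suppose that a weight-preserving automorphism $\varphi$ preserves $C_k$. The weight of $x_k$ is not a sum of weights of earlier generators, because a suitable $(s_{i_1}\cdots s_{i_j})^{-1}$ gives them opposite signs. Hence $x_k$ spans its weight space in $C_k$, and $\varphi(x_k)\sim x_k$. So $\varphi$ commutes up to a scalar with the operator $f\mapsto x_kf-h_k(f)x_k$ on $C_k$. On $C_{k-1}$ this operator is $\delta_k$, which is locally nilpotent. On any other element it raises the degree in $x_k$ by one, since the eigenvalue of $h_k$ on $x_k$ is not a root of unity. Thus $\varphi$ preserves $C_{k-1}$, and (b) follows by descending induction.
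\end{proof}

It follows that the weights of $B$ generate $Q$, that $\fm=\{b\in B:\nu_0(b)>0\}$ is an ideal of codimension one, and that
\begin{equation}\label{tight}
\nu_0(b)\geq|\hgt\gamma|\qquad\text{for $b\in B$ of weight $\gamma$.}
\end{equation}
Equality holds precisely when the symbol of $b$ lies in $C^+$ or in $C^-$.

Let $Z\subset\Z^{2\ell}$ be the union of the supports of finitely many elements of $\fm$ that generate the algebra $B$. Let $\Sigma\subset\mathbb R^{2\ell}$ be the set of valuations that are positive on $Z$. It is open and contains $\nu_0$. Every $\nu\in\Sigma$ is positive on $\fm$ and zero on $B\setminus\fm$. A unit of $B$ is a monomial on which all $\nu\in\Sigma$ vanish, so {\em the units of $B$ are the non-zero scalars}.

\begin{lem}\label{normal}
For each $\mu\in X^+$ there is a non-zero $z_\mu\in B$ of weight zero such that $z_\mu b=q^{-2(\mu,|b|)}bz_\mu$ for all weight vectors $b\in B$. If $0\neq f\in B$ and $\Ad(f)\in T$, then $f\sim z_\mu$ for some $\mu\in X^+$.
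\end{lem}

\begin{proof}
Let $U_L$ be generated by all $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\notin J$. Put $\lambda=-w_0\mu$. The $U_L$-modules $U_Lv_\lambda$ and $U_Lv_{-\lambda}$ are dual, so their tensor product contains a non-zero invariant $\sum v_k\ot v'_k$. Let $\xi,\xi'$ be the extremal covectors with $|\xi|=-\mu$ and $|\xi'|=\mu$, and put $z_\mu=\sum c_{\xi,v_k}c_{\xi',v'_k}\in B$. This is non-zero because $\xi\ot\xi'$ generates the dual of $V(\lambda)\ot V(\mu)$.

If the support of $\gamma>0$ meets $J$, then $U^+_\gamma$ kills $v_k$ and $U^-_{-\gamma}$ kills $v'_k$. Otherwise both of these spaces kill every $U_L$-invariant vector. So (\ref{comm}) applies, and its sum is empty because $\xi,\xi'$ are extremal. Each of $c_{\xi,v_k}$ and $c_{\xi',v'_k}$ therefore moves past $b$ with the factor $q^{-(\mu,|b|)}$.

Now let $\Ad(f)=t\in T$. Then $f$ commutes with all $z_\mu$, so it has weight zero. Fix $i$, and let $\partial$ and $K$ be the actions of $E_i$ and $K_i$ on $B$ through the covectors. The operator $\partial$ is non-zero and locally nilpotent, and it lowers weights by $\alpha_i$. It satisfies $\partial(bb')=\partial(b)b'+K(b)\partial(b')$, where $K(b)=q^{(\alpha_i,|b|)}b$. Put $s=t(\alpha_i)^{-1}$ and $e=\partial(f)f^{-1}\in\F$. Applying $\partial$ to $fb=t(b)f$ gives
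\[
(1-s)\,\partial(b)=eb-K(b)e\qquad(b\in B).
\]
Since $fe=sef$, it follows that $(1-s)\partial(e^kf)=(1-sq^{-2kd_i})e^{k+1}f$ whenever $e^kf\in B$. If $s\neq1$, then $e\neq0$. So local nilpotence forces $s=q^{2\mu_id_i}$ for some integer $\mu_i\geq0$. Thus $t=\Ad(z_\mu)$ for $\mu=\sum\mu_i\omega_i$. The element $fz_\mu^{-1}$ is then central, hence a scalar.
\end{proof}

The $z_\mu$ commute with each other. They are normal in $\cT$, so they are monomials, and $z$ is one of them up to a scalar.

\begin{lem}\label{ideals}
{\rm(a)} Every invertible fractional ideal of $B$ is isomorphic to a bimodule $(P_\lambda)_t$ with $\lambda\in\Lambda$, $t\in T$.

{\rm(b)} Let $O$ be a ring with $B\subseteq O\subseteq\F$. If $Of\subseteq B$ or $fO\subseteq B$ for some $f\neq0$, then $O=B$.
\end{lem}

\begin{proof}
We first check that $p^\pm_{\omega_i}A$ is completely prime. As a $U^+$-module, $V(\lambda)$ is generated by a lowest weight vector $v$ with the relations $E_{j^*}^{\lambda_j+1}v=0$, where $\alpha_{j^*}=-w_0\alpha_j$. Its extremal vector of weight $w_0s_i\lambda$ is $E_{i^*}^{\lambda_i}v$. Hence $I^+_{w_0s_i}\cap A_\lambda^+$ is zero if $\lambda_i=0$, and has dimension $\dim V(\lambda-\omega_i)$ otherwise. In the second case it contains, and so equals, $p^+_{\omega_i}A^+_{\lambda-\omega_i}$. Thus $p^+_{\omega_i}A=I_{w_0s_i,w_0}$, and Theorem~\ref{known} applies. The other sign is symmetric.

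Call an ideal of $B$ {\em basic} if it is prime and equal to $uP_{-\lambda}$, where $0\neq u\in P_\lambda$ and $\Ad(u)$ acts on $B$ as an element of $T$. Such an ideal is invertible, with inverse $P_\lambda u^{-1}$, and is isomorphic to a $T$-twist of $P_{-\lambda}$. Since $A$ is a domain, $uP_{-\lambda}=B\cap uA$. So the ideals $p^\pm_{\omega_i}P_{\mp\omega_i}$, $i\in J$, are basic, and their product is $zB$.

Let $y$ be a prime of $R$ that is not a unit of $R[z]$. Take $k$ with $yz^k\in B$. Write $yz^k=up$, where $p$ is a product of elements $p^\pm_{\omega_i}$, $i\in J$, and $u\in P_\lambda$ is divisible by none of them. As these elements generate completely prime ideals, $uP_{-\lambda}=B\cap yR[z]$. This ideal is therefore basic, and $yz^kB$ is a product of basic ideals.

A non-zero ideal of $B$ extends to a two-sided ideal of the noetherian ring $R[z]$. By (C4) and the proof of Lemma~\ref{torus}, the latter contains a product of primes of $R$. We conclude that {\em every non-zero ideal of $B$ contains a product of basic ideals}.

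(a) Let $I\subseteq B$ be an invertible ideal containing such a product $\fp_1\cdots\fp_k$. Write $\fp_1\cdots\fp_k=I'I$ with $I'\subseteq B$. If $I'\subseteq\fp_1$, then $I\supseteq\fp_2\cdots\fp_k$. Otherwise $I\subseteq\fp_1$, and $B\supseteq\fp_1^{-1}I\supseteq\fp_2\cdots\fp_k$. By induction, $I$ is a product of some of the $\fp_j$. An invertible fractional ideal becomes an ideal after multiplication by a product of basic ideals, so (a) follows from (\ref{hom}).

(b) The set of $b$ with $Ob\subseteq B$ (or with $bO\subseteq B$) is a non-zero ideal. So $O\subseteq I^{-1}$ for some invertible ideal $I\subseteq B$, and by the proof of (a) we can take $I$ maximal with this property. Suppose that $I\neq B$. Then $I\subseteq\fp$ for a basic ideal $\fp$. The ideals $IO$ and $OI$ of $B$ satisfy $(IO)(OI)\subseteq I$, so one of them lies in $\fp$. Then $\fp^{-1}I$ or $I\fp^{-1}$ contradicts the maximality of $I$.
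\end{proof}

The last lemma holds for any CGL extension. An automorphism of $\Fr R_k$ will be called a {\em scaling} if it rescales each of $y_1,\dots,y_k$.

\begin{lem}\label{scaling}
Let $t$ be a scaling such that $f\,t(R_k)f'\subseteq R_k^\circ$ for some non-zero $f,f'\in\Fr R_k$. Then $t$ is the product of a diagonal automorphism of $R_k$ and conjugation by a monomial.
\end{lem}

\begin{proof}
We use induction on $k$. The hypothesis is unchanged if $t$ is multiplied by an automorphism of either of the two kinds. Taking leading coefficients with respect to $x=x_k$ and using (C1), we see that the restriction of $t$ satisfies the hypothesis for $R_{k-1}$. Diagonal automorphisms of $R_{k-1}$ extend to $R_k$ by (C3). So we may assume that $t$ fixes $R_{k-1}$ pointwise and that $t(y_k)=\kappa y_k$. If $\delta_k=0$, then $t$ is diagonal.

Otherwise $y_k=yx-c$, and $y$ does not divide $c$ because $y_k$ is irreducible. Put $e=y^{-1}c$ and $\bar x=x-e=y^{-1}y_k$, so that $t(x)=\kappa\bar x+e$. Normality of $y_k$ gives $\bar xb=h_k(b)\bar x$ for $b\in\Fr R_{k-1}$. In particular $\bar xe=\eta e\bar x$, where $\eta$ is the eigenvalue of $h_k$ on $x$.

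Let $\ord$ be the order of vanishing at $y$ on $\Fr R_{k-1}$, and let $\D$ be its residue division ring. Extend it to $\Fr R_k$ by $\ord(\sum b_j\bar x^j)=\min(\ord b_j-j)$. We compute with symbols. We have $\ord e=-1$. The symbol $u$ of $e^{-1}\bar x$ has order zero and satisfies $ue=\eta eu$. It commutes with $\D$, because $eb-h_k(b)e=\delta_k(b)$ has non-negative order for $b\in R_{k-1}$. So every symbol has the form $e^jg(u)$ with $g\in\D(u)$. The symbols of $x^j$ and $t(x)^j$ are
\[
e^j\prod_{i=0}^{j-1}(1+\eta^iu)\qquad\text{and}\qquad e^j\prod_{i=0}^{j-1}(1+\kappa\eta^iu).
\]

Consider an element $\sum b_ix^i\in R_k$ of order $-j$. The symbols of its terms have distinct degrees in $u$, so they do not cancel. Only terms with $i\geq j$ can have order $-j$. Hence its symbol $e^jg(u)$ satisfies
\begin{equation}\label{zeros}
g(-\eta^{-i})=0\qquad(0\leq i<j).
\end{equation}
The primes of $R_k$ have symbols in $\D^\times$ or $\D^\times u$, so (\ref{zeros}) holds on $R_k^\circ$ too.

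Apply this to $f\,t(x)^jf'$ for large $j$. The number of zeros required by (\ref{zeros}) grows with $j$. The number of zeros in $\C^\times$ contributed by $f$ and $f'$ does not depend on $j$. So some $-\eta^{-i}$ is a zero of the symbol of $t(x)^j$, which means that $\kappa\in\eta^\Z$.

It remains to realise $\kappa=\eta$. By (C3), a diagonal automorphism $h$ of $R_k$ agrees with $\Ad(y)$ on $R_{k-1}$. It fixes $e^{-1}\bar x$, since $y_k$ is an eigenvector of $h$. The symbol of $y$ lies in $e^{-1}\D^\times$, so $\Ad(y)$ multiplies $u$ by $\eta$. Thus $h^{-1}\Ad(y)$ is the scaling with $\kappa=\eta$, and $t$ is a power of it.
\end{proof}

\section{Chern-Connes pairing for arbitrary line bundles}

\begin{theorem}\label{main}
Let $M$ be any line bundle over the quantum flag manifold $B$. Its left Chern numbers $\lambda_i$, $i\in J$, are integers, and for $\lambda=\sum_{i\in J}\lambda_i\omega_i$ there is a unique $\theta\in T\rtimes\Gamma$ such that
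\[
M\cong(P_\lambda)_\theta
\]
as a bimodule. The right Chern numbers of $M$ are $-\lambda_{\pi(i)}$, where $\pi$ is the image of $\theta$ in $\Gamma$. In particular,
\[
\Pic(B)\cong(\Lambda\times T)\rtimes\Gamma .
\]
\end{theorem}

\begin{proof}
{\em Step 1: the automorphism of $\F$.} Embed $M$ in $\F$ as a left $B$-module. The right action is then $m\cdot b=m\sigma(b)$ for an injective homomorphism $\sigma:B\to\F$, which extends to $\F$. Multiplying the embedding on the right by an element of $\F^\times$ changes $\sigma$ by an inner automorphism, and we can arrange $1\in M$ in this way. Since the right rank is one, we then have $B\subseteq M\subseteq\sigma(\F)$. So $\sigma$ is an automorphism of $\F$.

As $M$ is finitely generated on both sides, Lemma~\ref{ideals}(b) gives $\{f:fM\subseteq M\}=B$ and $\{f:Mf\subseteq M\}=\sigma(B)$. Both duals of $M$ therefore equal $N=\{n\in\F:MnM\subseteq M\}$, and the dual basis lemma gives $MN=B$ and $NM=\sigma(B)$. Thus $M$ is invertible.

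Modulo inner automorphisms, tensor products correspond to composites of the $\sigma$'s. If $\sigma$ is inner, then $M$ is isomorphic to an invertible fractional ideal. For a valuation $\nu$, the valuation $\nu\sigma$ does not depend on the embedding. We shall use the following observation twice.

\begin{itemize}
\item[$(*)$] {\em Let $f_j,f'_j\in B$ be two finite families of monomials with the same commutation scalars. If $\nu\sigma(f'_j)=\nu(f_j)$ for all $j$ and all real valuations $\nu$, then the embedding can be chosen so that $\sigma(f'_j)\sim f_j$ for all $j$.}
\end{itemize}
To see this, consider the operators $m\mapsto f_j^{-1}m\sigma(f'_j)$ on $\cT M$. They commute and preserve all real valuations. Fix non-zero $m_0\in M$ and $n\in N$. If $m\in\cT M$ satisfies $\nu(m)\geq\nu(m_0)$ for all $\nu$, then the support of $mn\in\cT$ lies in the convex hull of that of $m_0n$. Such $m$ therefore form a non-zero finite-dimensional invariant subspace. It contains a common eigenvector $m_1$, and we replace $M$ by $Mm_1^{-1}$.

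\medskip
{\em Step 2: the weight grading.} Conjugation $I\mapsto\sigma^{-1}(NIM)$ permutes the invertible ideals of $B$. The ideal $z_\mu B$ is isomorphic to $B_t$ for $t=\Ad(z_\mu)$, so its conjugate is isomorphic to $M^{-1}\ot_BB_t\ot_BM$.

We claim that this bimodule has zero left Chern numbers for every $t\in T$. Write $M\cong B^ke$ and $M^{-1}\cong B^le'$ as left modules, and let $\rho:B\to e'M_l(B)e'$ describe the right action on $M^{-1}$. The bimodule is represented on the left by the idempotent $e_t=\rho(t(e))$, which is a regular function of $t$. Any derivative of $e_t$ satisfies $\dot e_t=[[\dot e_t,e_t],e_t]$, so $\tau_i(\Tr e_t)$ is constant. Its value at $t=1$ is zero.

By Lemma~\ref{ideals}(a) and (\ref{hajac}), the conjugate of $z_\mu B$ is thus a $T$-twist of $B$. By Lemma~\ref{normal}, it equals $z_{\mu'}B$ for some $\mu'\in X^+$. In other words,
\begin{equation}\label{zM}
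z_\mu M=M\sigma(z_{\mu'}).
\end{equation}
The same applies to $M^{-1}$, so $\mu\mapsto\mu'$ is an automorphism of the monoid $X^+$. Hence $\omega_{\pi(i)}'=\omega_i$ for a permutation $\pi$.

Put $\phi(\nu)=\nu\sigma(z_{\mu'})-\nu(z_\mu)$. For non-zero $m\in M$, $n\in N$ and all $k\in\Z$, the element $z_\mu^{-k}m\sigma(z_{\mu'})^kn$ lies in $B$. Its value $k\phi(\nu)+\nu(mn)$ is therefore concave in $\nu$ and non-negative on $\Sigma$. Letting $k\to\pm\infty$, we find that $\phi$ is linear and vanishes on the open set $\Sigma$. So $\phi=0$, and by $(*)$ we may assume that $\sigma(z_{\mu'})\sim z_\mu$ for all $\mu$.

By (\ref{zM}), both $M$ and $N$ are now stable under all $\Ad(z_\mu)$. These operators separate the weights of $B$. So $N\cap B\neq0$ contains a weight vector $n$, and $Mn\subseteq B$ is spanned by weight vectors. Hence so is $M$, and likewise $N$. As $MN=B$, there are weight vectors $m\in M$ and $n\in N$ with $mn\notin\fm$. Replace $M$ by $Mm^{-1}$ and $n$ by $mn$. We still have $\sigma(z_{\mu'})\sim z_\mu$, and now also $1\in M$. Thus
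\begin{equation}\label{den}
\sigma(B)\,n\subseteq B\qquad\text{for some $n\in B\setminus\fm$,}
\end{equation}
and $n$ has weight zero by (\ref{tight}).

If $b\in B$ has weight $\gamma$, then $\sigma(b)n$ has the weight $g\gamma$ determined by $(\mu,g\gamma)=(\mu',\gamma)$. Hence $g(Q)\subseteq Q$ and $g\alpha_i=(d_i/d_{\pi(i)})\alpha_{\pi(i)}$. Since $\pi$ is a permutation, this forces $d_{\pi(i)}=d_i$ and $g\alpha_i=\alpha_{\pi(i)}$. In particular, $g$ preserves heights.

\medskip
{\em Step 3: $\sigma$ fixes $\nu_0$.} Let $\nu\in\Sigma$ and $b\in B$. Then $\nu\sigma(b)=\nu(\sigma(b)n)$ is non-negative. It is positive precisely when $\sigma(b)n\in\fm$, a condition that does not involve $\nu$. Choose $\nu\in\Sigma$ injective on $\Z^{2\ell}$. The valuation $\nu\sigma$ has the same value group, so it too is injective on $\Z^{2\ell}$. It is non-negative on $Z$, and $0\notin Z$, so $\nu\sigma\in\Sigma$. Therefore $\sigma(\fm)n\subseteq\fm$, which gives $\nu_0\sigma\in\Sigma$. Comparing values on the finite set $Z$, we obtain
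\begin{equation}\label{compare}
\nu_0\sigma\geq\epsilon\,\nu_0\quad\text{on $B$, for some $\epsilon>0$.}
\end{equation}

Call a weight vector $b\in B$ {\em tight} if equality holds in (\ref{tight}). For such $b$, inequality (\ref{tight}) applied to $\sigma(b)n$ gives $\nu_0\sigma(b)\geq\nu_0(b)$. The symbols of tight elements generate $\gr B$. So any $b\in B$ can be written as $b_1+b_2$, where $b_1$ is a linear combination of products of tight elements, each product has value at least $\nu_0(b)$, and $\nu_0(b_2)$ is as large as we wish. Applying (\ref{compare}) to $b_2$, we conclude that $\nu_0\sigma\geq\nu_0$ on $B$.

The same reasoning for $M^{-1}$ gives $\nu_0\sigma^{-1}\in\Sigma$ and $\nu_0\sigma^{-1}\geq\nu_0$ on $B$. Hence
\[
\nu_0(b)=\nu_0\sigma^{-1}(\sigma(b)n)\geq\nu_0(\sigma(b)n)=\nu_0\sigma(b),
\]
and so $\nu_0\sigma=\nu_0$.

\medskip
{\em Step 4: the diagram symmetry.} The symbol of $n$ is a scalar. By (\ref{den}), $\sigma$ therefore induces an injective graded endomorphism $\bar\sigma$ of $\gr B$. It is bijective because the graded pieces are finite-dimensional. It acts on weights by $g$, and it preserves $C^\pm$, which is characterised by $\nu_0=\mp\hgt$. Comparing characters gives $g\Phi_J=\Phi_J$. In particular $\pi(J)=J$.

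The supports of the roots in $\Phi_J$ are exactly the connected sets of nodes that meet $J$, so $\pi$ permutes these sets. The Dynkin diagram is a tree, and each of its edges is the last edge of a path $i_0,\dots,i_k,i_{k+1}$ with $i_0\in J$. The image of this path is connected, so $\pi(i_{k+1})$ is adjacent to one of $\pi(i_0),\dots,\pi(i_k)$. If $k\geq1$, the set $\{i_0,\dots,i_{k-1}\}$ is connected and $\{i_0,\dots,i_{k-1},i_{k+1}\}$ is not, and the same holds for their images. In all cases $\pi(i_{k+1})$ is thus adjacent to $\pi(i_k)$. So $\pi$ preserves edges as well as root lengths, and $\pi\in\Gamma$. After twisting $M$ by $\pi^{-1}$, we may assume that $\pi$ and $g$ are trivial.

\medskip
{\em Step 5: $\sigma$ fixes every real valuation.} By Lemma~\ref{graded}(b), $\bar\sigma$ now rescales the $2\ell$ generators of the iterated Ore extension $\gr B$. Refine $\nu_0$ lexicographically by minus the leading exponent of the symbol with respect to these generators. This gives a valuation $\nu_1$ whose value group has rank $2\ell$. It satisfies $\nu_1\sigma=\nu_1$ and vanishes on $B\setminus\fm$.

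Let $f\in B$ be a monomial and let $k\geq1$. The element $\sigma(f)^kn\in\cT$ has the same $\nu_1$-value as $f^k$. By Lemma~\ref{mon} and the injectivity of $\nu_1$ on $\Z^{2\ell}$, the monomial $f^k$ occurs in $\sigma(f)^kn$. Hence, for {\em every} real valuation $\nu$,
\[
k\,\nu\sigma(f)+\nu(n)\leq k\,\nu(f).
\]
Letting $k\to\infty$ gives $\nu\sigma(f)\leq\nu(f)$.

Property (\ref{den}) also holds for $M^{-1}$, whose automorphism fixes $\nu_1$ as well. So $\nu\sigma^{-1}(f)\leq\nu(f)$ for every $\nu$. Taking $\nu\sigma$ in place of $\nu$ yields $\nu(f)\leq\nu\sigma(f)$. Thus $\nu\sigma(f)=\nu(f)$ for all monomials $f\in B$, and $\nu\sigma=\nu$ by Lemmas~\ref{torus} and~\ref{mon}.

\medskip
{\em Step 6: conclusion.} Apply $(*)$ to finitely many monomials of $B$ whose exponents generate $\Z^{2\ell}$. We may then assume that $\sigma$ is a scaling. As in Step 2, $M$ contains a non-zero weight vector $m$. It commutes with $z$ up to a scalar, and $\sigma(z)\sim z$. For $0\neq n\in N$, the inclusion $m\sigma(B)n\subseteq B$ therefore gives
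\[
m\,\sigma(R)\,n\subseteq m\,\sigma(B[z^{-1}])\,n\subseteq B[z^{-1}]\subseteq R^\circ .
\]
By Lemma~\ref{scaling}, $\sigma$ is an element of $T$ times an inner automorphism. So a $T$-twist of $M$ is an invertible fractional ideal. By Lemma~\ref{ideals}(a), the original bimodule is isomorphic to some $(P_\lambda)_\theta$.

As a left module, $(P_\lambda)_\theta$ is $P_\lambda$. As a right module it is isomorphic to $P_{\pi^{-1}\lambda}$ by means of $\theta^{-1}$. So (\ref{hajac}) gives the stated Chern numbers, and $\lambda$ is determined by $M$. If $(P_\lambda)_\theta\cong(P_\lambda)_{\theta'}$, then $\theta$ and $\theta'$ differ by conjugation by a unit of $B$. The units are scalars and the weights of $B$ generate $Q$, so $\theta=\theta'$. Finally, every invertible bimodule is a line bundle. Hence (\ref{hom}) is an isomorphism.
\end{proof}

\begin{corollary}
Two line bundles over $B$ are isomorphic as left modules if and only if their left Chern numbers agree. In particular, a stably free line bundle is free.
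\end{corollary}

On the sphere, the winding number of an arbitrary line bundle can be read off at a single point. Let $\mathfrak n=(x,y,\zeta)$ be the kernel of the counit. By (\ref{sphere}), $\zeta\in\mathfrak n^2$, and $x,y$ form a basis of $\mathfrak n/\mathfrak n^2$.

\begin{corollary}
The Picard group of the standard Podle\'s sphere is $\Z\times\C^\times$. Let $M$ be any line bundle over it, with left Chern number $\mu$. Then its right Chern number is $-\mu$, and $\mathfrak nM=M\mathfrak n$. Moreover,
\[
\det h_M=q^{2\mu},
\]
where $h_M$ is the operator on $\mathfrak n/\mathfrak n^2$ defined by $mf\equiv h_M(f)m$ modulo $\mathfrak n^2M$, for $m\in M\setminus\mathfrak nM$.
\end{corollary}

\begin{proof}
Here $\Gamma$ is trivial, so the statements about the Picard group and the right Chern number are part of the theorem. The line bundles with $\mathfrak nM=M\mathfrak n$ form a group on which $\det h_M$ is multiplicative. It thus suffices to treat $B_t$ and $P_{\omega_1}$. For $B_t$, the eigenvalues of $h_M$ are mutually inverse. For $P_{\omega_1}$, the determinant relations show that both $\mathfrak nM$ and $M\mathfrak n$ equal the kernel of the counit on $M$. Take $m=d$. Then $dy=q\,yd$, $dx=(1-q^2\zeta)b$ and $q\,xd=(1-\zeta)b$. So $h_M$ is multiplication by $q$.
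\end{proof}

One may ask whether every bimodule that is projective on both sides is built from twisted homogeneous bundles. Over the sphere, it would then have a line bundle as a sub-bimodule. This is false, so the restriction to rank one is necessary.

\begin{prop}
Over the standard Podle\'s sphere there is a bimodule that is free of rank two on both sides and has no sub-bimodule of left rank one.
\end{prop}

\begin{proof}
Put $W=\left(\begin{smallmatrix}\zeta&1\\1&0\end{smallmatrix}\right)\in GL_2(\C[\zeta])$. The matrices $Wx$, $yW^{-1}$ and $\zeta$ satisfy (\ref{sphere}). They define a right action on the left module $M=B^2$ of rows. As $W$ is invertible, the standard basis is also a right basis.

Suppose that $M'$ is a sub-bimodule of left rank one. We may replace it by $M\cap\F M'$. It is then stable under conjugation by $\zeta$, hence graded by weights. So it contains a row $f=(f_1,f_2)$ of coprime polynomials in $\zeta$. The rows $f\cdot x=fWx$ and $xf=f(q^{-2}\zeta)x$ are proportional. Since $fW$ and $f(q^{-2}\zeta)$ are both unimodular, we get
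\[
(\zeta f_1+f_2,\ f_1)\sim\bigl(f_1(q^{-2}\zeta),\ f_2(q^{-2}\zeta)\bigr).
\]
The second entries show that $f_1$ and $f_2$ are non-zero and have equal degrees. The first entries then have different degrees, a contradiction.
\end{proof}

\begin{remark}
Some hypothesis on $q$ is needed as well. If $q^4=1$, the relations (\ref{sphere}) admit the automorphism $x\leftrightarrow y$, $\zeta\mapsto q^2\zeta$. It exchanges the two weight lines in $\mathfrak n/\mathfrak n^2$, so the corresponding line bundle is not of the form $(P_\lambda)_t$. We do not determine the Picard groups at roots of unity.
\end{remark}

\end{document}
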